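\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3.25cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\F}{{\bf F}}
\newcommand{\Gm}{{\bf G}_m}
\renewcommand{\P}{{\bf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Qbar}{\overline Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Limits of plane curves of arbitrary degree]{Flags of boundary strata and limits of plane curves of arbitrary degree}
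\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10, 14H50, 14N20}

\begin{abstract}
We bound the number of boundary strata of certain families of stable curves in terms of their Weil--Petersson volume. We deduce that the stable limits of smooth plane curves of degree $d$ form only exponentially many irreducible equisingular families, as a function of the genus, although there are factorially many stable graphs. Exponential growth is the correct order, already for the boundary divisors of the planar locus. We also show that every variety over $\overline\Q$, multiplied by a projective space, is birational to such a divisor.
\end{abstract}

\maketitle

\section{Introduction}

The Deligne--Mumford compactification assigns a stable limit to every degenerating family of curves. It is much harder to say which limits occur when the general curve has a prescribed geometry. The classical test case is that of smooth plane curves of degree $d$. For $d=4$, every stable curve of genus $3$ occurs. For $d=5$, Deopurkar showed that the singular limits form $13$ irreducible divisors, and described each of them \cite{De}.

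For large $d$, even the size of the answer is unclear. A limit may come from a plane curve that is non-reduced or arbitrarily singular, and it depends on the smoothing. Its dual graph can contain any given graph as a minor. In this paper we determine the size of the answer up to a constant in the exponent, and we show that its geometry is unrestricted.

\subsection{Results}
Let $d\geq 4$ and $g=\binom{d-1}{2}$. Denote by $\Qbar_d\subset\Mbar_g$ the closure of the locus of smooth plane curves of degree $d$. A \emph{boundary divisor} is an irreducible component of $\Qbar_d\setminus\M_g$. A \emph{stratum} of a closed substack of a moduli stack of stable curves is an irreducible component of its locus of curves with exactly $j$ nodes, for some $j$. The dual graph, with its vertices labeled by genera, is constant on a stratum. A complete description of the limits of plane curves would be a list of the strata of $\Qbar_d$.

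Let $s(d)$ be the number of these strata, $b(d)$ the number of boundary divisors, and $\gamma(d)$ the number of dual graphs of curves in $\Qbar_d$. Each boundary divisor is the closure of a stratum, so $b(d)$ and $\gamma(d)$ are both at most $s(d)$.

\begin{theorem}\label{thm:count}
For $d\geq4$, we have
\[ s(d)\leq 2^{15d^2}.\]
For $d\geq16$ and $r=\lfloor d/4\rfloor$, both $b(d)$ and $\gamma(d)$ are at least
\[ 2^{\binom r2}/r!=2^{d^2/32-O(d\log d)}.\]
In particular, $\log s(d)$, $\log b(d)$, and $\log\gamma(d)$ all have the order of magnitude of $g$.
\end{theorem}

For comparison, the trivalent graphs of genus $g$ alone number $g^{g+o(g)}$. Thus only a super-exponentially small fraction of the topological types of stable curves can be reached from plane curves.

The second result concerns the individual divisors.

\begin{theorem}\label{thm:universal}
Let $Y$ be an irreducible variety defined over $\overline\Q$. For every sufficiently large $d$, some boundary divisor of $\Qbar_d$ is birational to $Y\times\P^k$ for some $k$.
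\end{theorem}

Hence a list of the boundary divisors in all degrees would contain every stable birational type over $\overline\Q$. We do not attempt such a list, and we do not determine the constant in the exponent of Theorem~\ref{thm:count}.

\subsection{Connection between strata and volume}
The upper bound comes from an inequality that is not specific to plane curves. Let $\kappa=\kappa_1$ be the usual ample class on the moduli of stable pointed curves. It is proportional to the class of the Weil--Petersson form.

\begin{theorem}\label{thm:volume}
Let $n\geq1$ and $2g-2+n>0$, and let $Z\subset[\Mbar_{g,n}/\mathfrak S_n]$ be an integral closed substack of dimension $N$. Suppose that no stratum of $Z$ contains a complete curve. Then the number of strata of $Z$ is at most
\[ n\cdot6^{2g-2+n}\cdot\frac{24^N}{N!}\int_Z\kappa^N.\]
\end{theorem}

The point is the factor $N!$. In our application, $N$ is about $g$, and the available bound for $\int_Z\kappa^N$ is $g^{g+o(g)}$. A B\'ezout estimate therefore says no more than the count of all stable graphs. To gain the factorial, we count flags of strata. The slope inequality bounds the number of flags by the volume. On the other hand, a $k$-dimensional stratum lies on at least $k!\,(N-k)!$ flags, suitably counted, just like a $k$-dimensional face of an $N$-dimensional polytope.

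We do not know that the strata of $\Qbar_d$ contain no complete curves. So we view a plane curve as a cover of $\P^1$, and mark its ramification points and one fiber. The resulting space satisfies the hypothesis, and its volume is still small enough.

\subsection{Relationship with previous work}
The smooth curves in $\Qbar_d$ were studied by Griffin \cite{Gr} for $d=5$ and by DeVleming and Stapleton \cite{DS} for prime $d$. Hassett \cite{Ha99} and Hacking \cite{Hac} compactified the space of plane curves by stable pairs, and Hassett \cite{Ha00} computed stable reductions of plane curve singularities by blowing up the family of ambient surfaces. Our divisors also come from blowing up $\P^2\times\A^1$, as in the degenerations of Ran \cite{Ra} and Ciliberto--Miranda \cite{CM}. We blow up along a line arrangement, and the new observation is that the limits fill a divisor regardless of the number of moduli of the arrangement. Theorem~\ref{thm:universal} then follows from Mn\"ev's universality theorem, in the manner of \cite{KT,Va}.

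Exponential bounds are known in two related settings, where planarity is available. One concerns the skeleta of smooth tropical plane curves \cite{BJMS,CDJMS}, which correspond to very special degenerations. The other concerns isotopy types of real plane curves \cite{OK}.

Our proof of the upper bound uses the slope inequality of Cornalba--Harris and Xiao \cite{CH,Xi}. It also uses Chen's argument that strata of meromorphic differentials contain no complete curves \cite{Ch}.

\subsection{More consequences}
By Theorem~\ref{thm:universal}, boundary divisors need not be unirational. Moreover, $\operatorname{Gal}(\overline\Q/\Q)$ acts faithfully on the set of boundary divisors of all degrees. Indeed, given $\sigma\neq1$, take $Y$ to be an elliptic curve whose $j$-invariant is moved by $\sigma$.

Deopurkar observed that all $13$ divisors for quintics arise from singularities of type $A$ and $D$, and asked for an explanation. In Remark~\ref{rem:ade}, we show that the analogous statement fails in large degree.

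\subsection{Outline of the paper}
Section~\ref{sec:flags} proves Theorem~\ref{thm:volume}. Section~\ref{sec:covers} applies it to plane curves and gives the upper bound in Theorem~\ref{thm:count}. Section~\ref{sec:arr}, which is independent of these two, gives the lower bound and Theorem~\ref{thm:universal}.

\subsection{Notation and conventions}
The ground field is $\C$, and stacks are Deligne--Mumford stacks. Intersection numbers are computed on the stack, so a point with automorphism group $G$ has degree $1/|G|$. For a family $\pi$ of stable curves with marked divisor $\Sigma$, we have $\kappa=\pi_*\bigl(c_1(\omega_\pi(\Sigma))^2\bigr)$. This class is ample on the coarse moduli space \cite{Co}. It is additive when the family is normalized along nodes and the preimages of those nodes are marked. We refer to \cite{AC,ACG} for standard facts about the classes $\kappa$, $\lambda$, $\psi_i$, and $\delta$. A \emph{special point} on the normalization of a component is a marked point or a preimage of a node. The projectivization of a vector space is its space of lines.

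\section{Flags of boundary strata}\label{sec:flags}
In this section, we prove Theorem~\ref{thm:volume}. Set
\[\M=[\Mbar_{g,n}/\mathfrak S_n],\qquad a=n\cdot6^{2g-2+n}.\]
We first need two estimates on stable curves. We then bound the number of flags from above and from below.

\subsection{Automorphisms and nodes}
Sharp exponential bounds on automorphism groups of stable curves are given in \cite{OV}. A crude version suffices for us.

\begin{lemma}\label{lem:aut}
Every point of $\M$ has at most $a$ automorphisms.
\end{lemma}
\begin{proof}
Let $E$ be the normalization of a component. Suppose it has genus $h$ and $m\geq1$ special points, and set $\chi_E=2h-2+m\geq1$. The automorphisms of $E$ that preserve the set of special points and fix a given one form a cyclic group. Its order is at most $m-1$ if $h=0$, at most $6$ if $h=1$, and at most $4h+2$ if $h\geq2$, by Wiman's bound. In each case, the order is at most $6\chi_E\leq6^{\chi_E}$.

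Choose a marked point. Its stabilizer has index at most $n$. Order the components so that the first contains this point and each later one meets an earlier one. An automorphism in the stabilizer that is the identity on the first $i$ components fixes a special point of the next one. So the stabilizer has order at most $\prod_E6^{\chi_E}=6^{2g-2+n}$.
\end{proof}

Let $B\to\M$ be a map from a smooth projective curve. Denote by $\delta(B)$ the number of nodes of the fibers that are not limits of nodes of the generic fiber. A node with local equation $xy=t^e$ is counted $e$ times.

\begin{lemma}\label{lem:slope}
We have $\delta(B)\leq12\,\kappa\cdot B$.
\end{lemma}
\begin{proof}
Both sides are multiplied by the degree under a finite base change. Both are additive under normalization along the nodes of the generic fiber. We may thus assume that the generic fiber is smooth of genus $h$, with marked sections $\sigma_1,\dots,\sigma_m$.

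If $h=0$, we have
\[\kappa=\sum_{j=2}^{\lfloor m/2\rfloor}\frac{(j-1)(m-j-1)}{m-1}\,\delta_j,\]
where $\delta_j$ counts the nodes that split the marked points into sets of size $j$ and $m-j$. All the coefficients are at least $1/3$. If $(h,m)=(1,1)$, then $\kappa=\lambda=\delta/12$. If $h\geq2$ and $m=0$, then $\kappa=12\lambda-\delta$, and $(8h+4)\lambda\geq h\delta$ by \cite{CH,Xi}. Hence $\kappa\geq\frac{h-1}{2h+1}\delta\geq\delta/5$.

In the remaining cases, we use induction on $m$. Forget $\sigma_m$ and stabilize. Denote the objects attached to the new family by primes, and let $\sigma$ be the image of $\sigma_m$ in it. The standard pullback formulas give
\[\kappa=\kappa'+\Bigl(\omega'+\sum_{i<m}\sigma_i'\Bigr)\cdot\sigma,\qquad
\delta=\delta'+\sum_{i<m}\sigma_i'\cdot\sigma.\]
Since $h\geq1$, the relative dualizing sheaf of the relatively minimal model is nef. On the minimal resolution of the new family, $\omega'$ is the pullback of that sheaf plus an effective vertical divisor. So $\omega'\cdot\sigma\geq0$, which gives $\kappa-\kappa'\geq\delta-\delta'\geq0$.
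\end{proof}

\subsection{The upper bound on flags}
Let $W$ be a normal integral stack with a finite representable map to $\M$. Set
\[\vol(W)=\int_W\kappa^{\dim W}>0.\]
Let $\partial W\subset W$ be the closed locus where the curve has more nodes than the generic one.

We use the following local description. Let $w$ be a point of $W$, and let $\O_w$ be the strict henselization at $w$, which is a normal domain. Each node $e$ of the curve at $w$ has a local equation $xy=t_e$, with $t_e$ in the maximal ideal of $\O_w$. The product of the non-zero $t_e$ defines an effective Cartier divisor $\delta_W$ on $W$, whose support is $\partial W$. In particular, $\partial W$ is empty or has pure codimension one. The common zero locus of all the $t_e$ is the locus where no node is smoothed. We call it the \emph{equisingular locus at $w$}.

\begin{definition}[Flag]
A \emph{facet} of $W$ is the normalization of an irreducible component of $\partial W$. A \emph{flag of length $j$} in $W$ is a sequence $W=W^0,W^1,\dots,W^j$ in which each term is a facet of the preceding one.
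\end{definition}

Each $W^i$ is again normal, integral, and finite and representable over $\M$. There are finitely many flags.

\begin{proposition}\label{prop:upper}
For $0\leq j\leq\dim W$, we have
\[\sum\vol(W^j)\leq12^j\vol(W),\]
where the sum is over the flags of length $j$ in $W$.
\end{proposition}
\begin{proof}
It suffices to treat $j=1$. Let $k=\dim W$. A positive multiple of $\kappa^{k-1}$ is represented by a complete intersection curve with no component in $\partial W$. Each of its components is dominated by a smooth projective curve $B$, and $\delta_W\cdot B=\delta(B)$. By Lemma~\ref{lem:slope},
\[\sum\vol(W^1)\leq\delta_W\cdot\kappa^{k-1}\leq12\vol(W).\qedhere\]
\end{proof}

\subsection{The lower bound on flags}
Given a finite representable map $W'\to W$ and a point $w\colon\spec\C\to W$, a \emph{lift} of $w$ is a point of the finite scheme $W'\times_W\spec\C$.

\begin{proposition}\label{prop:lower}
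Let $W$ have dimension $k$. Suppose that the equisingular locus at $w$ has dimension at most $k-j$. Then there are at least $j!$ pairs consisting of a flag of length $j$ in $W$ and a lift of $w$ to its last term.
\end{proposition}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $\beta$ be the number of irreducible components of $\partial W$ in $\spec\O_w$. Then $\beta$ is also the total number of lifts of $w$ to the facets of $W$. At each of these lifts, the equisingular locus has dimension at most $k-j=(k-1)-(j-1)$. It therefore suffices to show that $\beta\geq j$.

Let $\Lambda\subset\Z^\beta$ be the group of principal divisors on $\spec\O_w$ supported on these $\beta$ components. Since $\Lambda$ is free, we can choose rational functions $f_D$ with divisor $D$, for $D\in\Lambda$, such that $f_{D+D'}=f_Df_{D'}$. The monoid $P=\Lambda\cap\Z_{\geq0}^\beta$ is finitely generated, and the ring $\C[P]$ has dimension at most $\beta$. Let $\mathfrak n\subset\C[P]$ be the maximal ideal spanned by $P\setminus\{0\}$. As $\O_w$ is normal, $D\mapsto f_D$ defines a local homomorphism
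\[\C[P]_{\mathfrak n}\to\O_w.\]
Its closed fiber $V(\mathfrak n\O_w)$ has dimension at least $k-\beta$. Each non-zero $t_e$ is a unit multiple of some $f_D$ with $D\in P\setminus\{0\}$. So the equisingular locus contains this fiber, and $k-\beta\leq k-j$.
\end{proof}

\begin{corollary}\label{cor:minvol}
Let $Z$ be as in Theorem~\ref{thm:volume}, and let $W$ be the normalization of a $k$-dimensional integral closed substack of $Z$. Then
\[\vol(W)\geq\frac{k!}{12^k\,a}.\]
\end{corollary}
\begin{proof}
The locus in $W$ where the number of nodes is maximal is closed, and hence complete. By the hypothesis on $Z$, it is finite. Choose a point in it, and let $x$ be its image in $\M$. By Proposition~\ref{prop:lower}, there are at least $k!$ pairs consisting of a flag of length $k$ and a lift of $x$ to its last term. Such a last term has the form $W^k=BG$ for a subgroup $G\subset\Aut x$. The number of lifts of $x$ to it is $[\Aut x:G]=|\Aut x|\vol(W^k)$. Lemma~\ref{lem:aut} and Proposition~\ref{prop:upper} now give
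\[k!\leq a\sum\vol(W^k)\leq a\,12^k\vol(W).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $W$ be the normalization of $Z$. Let $S$ be a stratum of dimension $k$, and $\widetilde S$ the normalization of its closure $\overline S$.

Choose a general point $x\in S$. It lies on no other stratum, so the equisingular locus at any lift of $x$ to $W$ has dimension at most $k$. By Proposition~\ref{prop:lower}, there are at least $(N-k)!$ lifts of $x$ to last terms $W^{N-k}$ of flags of length $N-k$. There are finitely many flags and $x$ is general. So if $x$ lifts to $W^{N-k}$, then the image of $W^{N-k}$ contains $\overline S$. Both have dimension $k$, so the image equals $\overline S$, and the number of lifts is the degree of $W^{N-k}\to\overline S$. Summing over the flags whose last term has image $\overline S$, and using Corollary~\ref{cor:minvol}, we get
\[\sum\vol(W^{N-k})\geq(N-k)!\,\vol(\widetilde S)\geq\frac{(N-k)!\,k!}{12^k\,a}.\]

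Distinct strata have distinct closures, so they account for disjoint sets of flags. By Proposition~\ref{prop:upper}, the number of strata of dimension $k$ is at most
\[\frac{12^N\,a\vol(W)}{k!\,(N-k)!}=\binom Nk\frac{12^N\,a}{N!}\int_Z\kappa^N.\]
Summing over $k$ completes the proof.
\end{proof}

\section{Plane curves as covers of the line}\label{sec:covers}
We now apply Theorem~\ref{thm:volume} to plane curves of degree $d\geq4$. Fix affine coordinates $x,y$ on $\P^2$. Let $U\subset|\O_{\P^2}(d)|$ be the dense open set of smooth curves $C$ on which the function $x$ has $d$ simple poles and $d(d-1)$ distinct ramification points. Let $\Sigma\subset C$ be the set of these $d^2$ points. It is the support of the divisor of $dx$. Marking $\Sigma$ gives a map
\[\phi\colon U\to[\Mbar_{g,d^2}/\mathfrak S_{d^2}].\]
Denote the closure of its image by $Z$, and set $N=\dim Z$. We have $1\leq N\leq d(d+3)/2\leq d^2$.

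\subsection{Absence of complete curves}
The next lemma constructs the twisted differential of \cite{BCGGM} in a case where it is exact.

\begin{lemma}\label{lem:exact}
Let $E$ be the normalization of a component of a curve in $Z$. There is a non-constant rational function $u$ on $E$ such that all the zeros and poles of $du$ are special points.
\end{lemma}
\begin{proof}
Write the curve as the special fiber of a stable pointed family over $\C[[t]]$ whose generic fiber comes from $U$. The total space is normal, and $t$ vanishes to order one along $E$.

We claim that there are $c\in\C((t))$ and $j\in\Z$ such that $u=(x-c)/t^j$ restricts to a non-constant function on $E$. Indeed, let $j$ be the order of $x$ along $E$. If $x/t^j$ restricts to a constant $c_j$, replace $x$ by $x-c_jt^j$, which has a higher order, and repeat. If this process did not stop, then $x-\sum c_jt^j$ would have infinite order along $E$, and $x$ would be constant on the generic fiber.

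The relative differential $du=t^{-j}dx$ has order zero along $E$, since the characteristic is zero. Its horizontal zeros and poles lie in the marked divisor. So it generates the relative dualizing sheaf at each non-special point of $E$.
\end{proof}

\begin{proposition}\label{prop:nocomplete}
No stratum of $Z$ contains a complete curve.
\end{proposition}
\begin{proof}
We follow \cite{Ch}. Let $B$ be a smooth projective curve mapping to a stratum. After a finite base change, the normalization of the family is a disjoint union of families $\pi\colon\mathcal E\to B$ of smooth curves, each with disjoint sections $\sigma_1,\dots,\sigma_m$ formed by the special points. Since $\kappa$ is ample and additive, it suffices to show that each of these families has $\kappa\leq0$.

By Lemma~\ref{lem:exact}, every fiber has a canonical divisor of the form $\sum k_i\sigma_i$, with some $k_i\leq-2$. There are countably many vectors $(k_i)$, and each imposes a closed condition on $B$. So one vector works for all the fibers, say with $k_1\leq-2$. Then
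\[\omega_\pi=\O\Bigl(\sum k_i\sigma_i\Bigr)\otimes\pi^*\eta\]
for a line bundle $\eta$ on $B$. Restricting to $\sigma_1$ gives $\deg\eta=(k_1+1)\deg\psi_1\leq0$. The bundle $\omega_\pi(\sum\sigma_i)$ is trivial on each section. Hence, if the fibers have genus $h$,
\[\kappa=\Bigl(\omega_\pi+\sum\sigma_i\Bigr)\cdot\Bigl(\sum(k_i+1)\sigma_i+\pi^*\eta\Bigr)=(2h-2+m)\deg\eta\leq0.\qedhere\]
\end{proof}

\subsection{The volume}
\begin{proposition}\label{prop:vol}
We have $\int_Z\kappa^N\leq(12d^2)^N$.
\end{proposition}
\begin{proof}
Let $\theta$ be the degree of $\kappa$ on a general pencil of plane curves, mapped by $\phi$ to the coarse moduli space. We first show that $\theta\leq12d^2$.

The total space $f\colon T\to\P^1$ of the pencil is the blow-up of $\P^2$ at $d^2$ points, and its fibers are nodal. Let $H$ be the class of a line and $E$ the total exceptional divisor. Then $\omega_f=(2d-3)H-E$. The ramification points lie on the zero locus of the $y$-derivative of the equation of the pencil, which has class $(d-1)H+(dH-E)$. The poles lie on the line at infinity. So, if $\Sigma\subset T$ is the closure of the marked points, then $\omega_f+\Sigma$ plus an effective divisor has class
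\[L=(4d-3)H-2E=2(dH-E)+(2d-3)H.\]
This class is nef, and $L^2=(4d-3)^2-4d^2\leq12d^2$.

Choose a base change $B\to\P^1$, of degree $e$, over which the marked family has a stable model $(T',\Sigma')$. A section of $m(\omega_{T'/B}+\Sigma')$ gives a section of the corresponding bundle on a semistable model dominating both $T'$ and $T_B$. It then gives a section of $m(\omega_{T_B/B}+\Sigma_B)$ on the normal surface $T_B$, and hence one of $mL_B$. Comparing the growth of the spaces of sections of these two nef classes yields
\[e\theta=(\omega_{T'/B}+\Sigma')^2\leq eL^2.\]
Thus $\theta\leq12d^2$.

Now let $\Lambda\cong\P^N$ be a general linear subspace of $|\O_{\P^2}(d)|$. It dominates $Z$. Let $\rho\colon\widetilde\Lambda\to\Lambda$ resolve the rational map to the coarse space of $Z$, and let $\widetilde\kappa$ be the pullback of $\kappa$. This is a nef $\Q$-divisor with $\widetilde\kappa^N\geq\int_Z\kappa^N$. Its push-forward $\rho_*\widetilde\kappa$ has degree $\theta$. For sufficiently divisible $m$, the sections of $m\widetilde\kappa$ therefore inject into those of $\O_\Lambda(m\theta)$. It follows that $\widetilde\kappa^N\leq\theta^N$.
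\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:count}]
We have $n=d^2$ and $2g-2+n=2d^2-3d$, so $n\cdot6^{2g-2+n}\leq36^{d^2}$. By Theorem~\ref{thm:volume} and Propositions~\ref{prop:nocomplete} and~\ref{prop:vol}, the number of strata of $Z$ is at most
\[36^{d^2}\cdot288^N\cdot\frac{(d^2)^N}{N!}\leq36^{d^2}\cdot288^{d^2}\cdot\exp(d^2)\leq2^{15d^2}.\]

Forgetting the marked points gives a surjection $Z\to\Qbar_d$. The dual graph of a marked curve determines that of its stabilization. So the image of a stratum of $Z$ is an irreducible set on which the number of nodes is constant. The generic point of a stratum $S$ of $\Qbar_d$ lies in one of these images, which is then a dense subset of $S$. Hence $\Qbar_d$ has no more strata than $Z$.
\end{proof}

\section{Boundary divisors from line arrangements}\label{sec:arr}
In this section, we attach boundary divisors to families of line arrangements. We construct the limit curves, recover the ambient surface from each of them, and then count dimensions.

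Let $\mathcal A=(\ell_1,\dots,\ell_r)$ be an arrangement of $r\geq4$ distinct lines in $\P^2$, with no three of the first four concurrent. Let $\mathcal P$ be the set of points that lie on at least two of the lines. Each line contains at least $2$ and at most $r-1$ points of $\mathcal P$.

The \emph{realization scheme} $R\subset(\P^{2\vee})^r$ is defined by the vanishing of the determinants of the triples that are concurrent in $\mathcal A$, and the non-vanishing of the others. We have $R=\mathrm{PGL}_3\times R_0$, where $R_0$ is the subscheme on which the first four lines are in a fixed position.

\subsection{The degeneration of the plane}
Let $t$ be the coordinate on $\A^1$. Blow up $\P^2\times\A^1$ along $\mathcal P\times\{0\}$, and then along the proper transforms of the lines $\ell_i\times\{0\}$, which are disjoint. Call the result $\mathcal X$. Its fiber over $t=0$ is the reduced simple normal crossings surface
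\[X=X_0\cup\bigcup_{p\in\mathcal P}X_p\cup\bigcup_{i=1}^rX_i.\]
Every component is a blow-up of a plane, and on each we denote the pullback of the class of a line by $h$.
\begin{itemize}
\item The surface $X_0$ is the blow-up of $\P^2$ at $\mathcal P$. It meets $X_p$ in the exceptional curve $E_p$, and it meets $X_i$ in the proper transform of $\ell_i$.
\item The surface $X_p$ is the projective completion of $T_p\P^2$, blown up at the points at infinity given by the lines $\ell_i\ni p$. It meets such an $X_i$ in an exceptional curve $E_i$, and it meets $X_0$ in the proper transform of the line at infinity.
\item The surface $X_i$ is $\F_1$. Indeed, if $\ell_i$ contains $k$ points of $\mathcal P$, then its proper transform has normal bundle $\O(1-k)\oplus\O(-k)$. This surface meets $X_0$ in the negative section. It meets $X_p$, for $p\in\ell_i$, in a fiber, whose class we call $f$.
\end{itemize}
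On each component, $h$ is represented by a sum of double curves, in a way that depends only on the incidences in $\mathcal A$.

Choose integers satisfying
\begin{equation}\label{eq:data}
e_i\geq2,\qquad\mu_p\in\{1,2\},\qquad d\geq2r+\sum_ie_i.
\end{equation}
Let $H$ be the pullback of $\O_{\P^2}(1)$ to $\mathcal X$. Set $d_0=d-\sum e_i$ and
\[\mathcal L=\sum_ie_i\Bigl(H-X_i-\sum_{p\in\ell_i}X_p\Bigr)+\Bigl(d_0H-\sum_p\mu_pX_p\Bigr).\]
This line bundle is $\O(d)$ on the fibers over $t\neq0$. On the components of $X$, it restricts to
\begin{equation}\label{eq:restrict}
\mathcal L|_{X_0}=d_0h-\sum_p\mu_pE_p,\qquad
\mathcal L|_{X_p}=\mu_ph+\sum_{\ell_i\ni p}e_i(h-E_i),\qquad
\mathcal L|_{X_i}=e_ih+b_if,
\end{equation}
where $b_i=d_0-\sum_{p\in\ell_i}\mu_p\geq2$.

\begin{lemma}\label{lem:positive}
The bundle $\mathcal L$ is globally generated, and $\mathcal L|_{X_v}-h$ is nef and big on every component $X_v$ of $X$.
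\end{lemma}
\begin{proof}
The ideal of $\ell_i\times\{0\}$ generates $\O(-X_i-\sum_{p\in\ell_i}X_p)$ on $\mathcal X$. So $H-X_i-\sum_{p\in\ell_i}X_p$ is globally generated.

For $p\in\mathcal P$, the union of the lines of $\mathcal A$ that miss $p$ has degree at most $r-2$ and contains all the other points of $\mathcal P$. So every subset $\mathcal P'\subset\mathcal P$ imposes independent conditions in degree $r-2$. Its ideal sheaf is therefore $(r-1)$-regular, and $(r-1)H-\sum_{p\in\mathcal P'}X_p$ is globally generated. Apply this to $\mathcal P$ and to $\{p:\mu_p=2\}$. Since $d_0\geq2r$, we see that $\mathcal L-2H$ is globally generated.

This proves the first assertion, and also the second for $X_0$. For $X_p$ and $X_i$, the second assertion follows from \eqref{eq:restrict}, because at least two lines pass through $p$ and $e_i\geq2$.
\end{proof}

Let $V$ be the image of $H^0(\mathcal X,\mathcal L)$ in $H^0(X,\mathcal L|_X)$. It is the reduction modulo $t$ of a free $\C[t]$-module of rank $\binom{d+2}2$. Thus $\P V$ is a base point free linear system of dimension $d(d+3)/2$.

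Call $C\in\P V$ \emph{good} if each $C_v=C\cap X_v$ is a smooth irreducible curve that is transverse to the double curves and misses the triple points. By Bertini's theorem, a general member is good. A good curve is nodal, and its nodes are counted by
\begin{equation}\label{eq:graph}
|C_0\cap C_p|=\mu_p,\qquad|C_0\cap C_i|=b_i,\qquad|C_i\cap C_p|=e_i\quad(p\in\ell_i).
\end{equation}
Every component has at least three nodes, so $C$ is stable. Lifting its equation to $\mathcal X$ exhibits $C$ as a limit of stable plane curves of degree $d$. Hence $C\in\Qbar_d$.

\subsection{Recovering the surface}
\begin{proposition}\label{prop:recover}
Let $\mathcal A,\mathcal A'\in R_0$. Let $C\subset X$ and $C'\subset X'$ be good curves for the same integers \eqref{eq:data}. Suppose $\alpha\colon C\to C'$ is an isomorphism with $\alpha(C_v)=C'_v$ for all $v$. Then $\mathcal A=\mathcal A'$, and $\alpha$ extends to an isomorphism $X\to X'$ that preserves the labels of the components.
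\end{proposition}
\begin{proof}
Since $h$ is a sum of double curves, $h|_{C_v}$ is represented by a sum of nodes specified by the labels. So $\alpha^*h=h$ on $C_v$. By Lemma~\ref{lem:positive} and Kawamata--Viehweg vanishing, we have $H^0(X_v,h-C_v)=H^1(X_v,h-C_v)=0$. Therefore
\[H^0(X_v,h)=H^0(C_v,h),\]
and likewise for $C'_v$. It follows that $\alpha|_{C_v}$ is induced by an isomorphism between the planes of which $X_v$ and $X'_v$ are blow-ups.

Every exceptional curve of these blow-ups is a double curve and contains a node of the stable curve. So the isomorphism matches the blown-up points, and it lifts to $\alpha_v\colon X_v\to X'_v$. Every other double curve is the proper transform of a line, which is spanned either by two blown-up points or by a blown-up point and a node. So $\alpha_v$ matches all the double curves, and hence all the triple points.

By \eqref{eq:graph}, each double curve contains at least three points that are nodes of $C$ or triple points of $X$. The two maps $\alpha_v$ defined on it agree at these points, and so they agree on the whole curve. The $\alpha_v$ therefore glue. Finally, $\alpha_0$ carries $\mathcal A$ to $\mathcal A'$ and fixes the first four lines, so it is the identity.
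\end{proof}

Let $G$ be the group of automorphisms of $X$ that preserve every component.

\begin{proposition}\label{prop:group}
We have $G=G_u\rtimes\Gm$, where $G_u$ is a linear subspace of the Zariski tangent space $T_{\mathcal A}R$, and $\Gm$ acts on it by scaling.
\end{proposition}
\begin{proof}
An element of $G$ is the identity on $X_0$. So it fixes pointwise the line at infinity of $X_p$ and the negative section of $X_i$. On $T_p\P^2\subset X_p$, it therefore has the form
\[v\mapsto\lambda_pv+v_p.\]
Write $\ell_i$ also for an equation of the line. The coordinate $y_i=\ell_i/t$ identifies $X_i\setminus X_0$ with the total space of $\O_{\ell_i}(1)$. There the automorphism has the form
\[y_i\mapsto\lambda_iy_i+s_i,\qquad s_i\in H^0(\ell_i,\O(1)).\]
On $X_p$, the coordinate $y_i$ is the linear function $d\ell_i$. So the two maps agree on $X_i\cap X_p$ if and only if
\[\lambda_i=\lambda_p\quad\text{and}\quad s_i(p)=d\ell_i(v_p).\]
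The first condition makes all the scalars equal. The second is linear, and it determines the $v_p$ from the $s_i$. It says that over $\C[\epsilon]/\epsilon^2$, the lines $\ell_i-\epsilon s_i=0$ with $\ell_i\ni p$ all pass through $p+\epsilon v_p$. Hence $(s_i)$ is a tangent vector to $R$.
\end{proof}

\subsection{The divisors}
\begin{theorem}\label{thm:divisor}
Let $S$ be an irreducible component of $R_0$ along which $R_0$ is generically reduced. Fix integers as in \eqref{eq:data}. Then the good curves attached to the general arrangements in $S$ are dense in a boundary divisor $D$ of $\Qbar_d$. If the $e_i$ are distinct, then $D$ is birational to $S\times\P^k$ for some $k$.
\end{theorem}
\begin{proof}
Shrink $S$ so that $R_0$ is smooth along it and the spaces $V$ form a vector bundle over it. Let $\mathcal B$ be the open set of good curves in the projectivization of this bundle. We have a map $\Psi\colon\mathcal B\to\Qbar_d\setminus\M_g$, and
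\[\dim\mathcal B=\dim S+d(d+3)/2.\]
Consider the points of $\mathcal B$ whose curves are isomorphic to a given one. They fall into finitely many classes under isomorphisms that preserve the labels of the components. By Proposition~\ref{prop:recover}, each class lies over one arrangement and in one $G$-orbit. By Proposition~\ref{prop:group},
\[\dim G\leq\dim T_{\mathcal A}R+1=\dim S+9.\]
So the closure $D$ of the image of $\Psi$ has dimension at least $d(d+3)/2-9$. Since $\Qbar_d$ is irreducible of dimension $d(d+3)/2-8$, equality holds, and $D$ is a boundary divisor.

Now suppose that the $e_i$ are distinct. Then the dual graph determines the labels. Indeed, $C_0$ is the only component that meets all the others. After we delete it, $C_i$ is the only component that meets each of its neighbors in exactly $e_i$ points. Finally, $C_p$ is determined by its neighbors.

Consequently, each fiber of $\Psi$ is the intersection of a single $G$-orbit with $\mathcal B$. A general fiber has dimension $\dim S+9\geq\dim G$. As $G$ is connected, this fiber is dense in the orbit. It follows that $G$ preserves $\mathcal L|_X$ and $\P V$. It also follows that the function field of $D$ is the field of invariants $K(\P V)^G$, where $K=\C(S)$ and we now take $V$ and $G$ over $K$.

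By Proposition~\ref{prop:group}, the group $G$ is split solvable over $K$. So it preserves a complete flag of subspaces of $V$ defined over $K$ \cite[Proposition~15.2]{Bo}. Its preimage $\widetilde G$ in $\mathrm{GL}(V)$ thus consists of triangular matrices. By Miyata's theorem \cite{Mi}, the field of invariants of a group of triangular matrices is purely transcendental over the ground field. Hence $K(\P V)^G=K(V)^{\widetilde G}$ is purely transcendental over $K$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:count}]
Take $r=\lfloor d/4\rfloor$ general lines, so that $R_0$ is smooth and irreducible. Take all $e_i=2$. Then \eqref{eq:data} holds for each of the $2^{\binom r2}$ choices of $(\mu_p)$, and Theorem~\ref{thm:divisor} gives a boundary divisor for each.

The dual graph of the general member is described by \eqref{eq:graph}. In it, $C_0$ is adjacent to all the other vertices, each $C_i$ has $r\geq4$ neighbors, and each $C_p$ has $3$ neighbors. So the graph determines $(\mu_p)$ up to a permutation of the lines. We obtain at least $2^{\binom r2}/r!$ distinct graphs, and therefore at least as many distinct divisors.
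\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
After shrinking $Y$, we may assume that it is a connected component of $(Y_0)_{\overline\Q}$, where $Y_0$ is an affine scheme of finite type over $\Z$ with a smooth generic fiber.

We use Mn\"ev's theorem in the form given by Lafforgue \cite[Th\'eor\`eme~I.14]{La}; see also \cite[Theorem~5.3]{Ca}. It provides a matroid of rank $3$ such that $\mathrm{PGL}_3$ acts freely on its scheme of realizations in the plane, and the quotient is an open subscheme of some $Y_0\times\A^m$ that surjects onto $Y_0$. Deleting repeated points does not change this scheme. Since the action is free, some four of the points are in general position.

Dualizing, we get an arrangement whose scheme $R_0$ is smooth over $\C$ and has a component $S$ that is open in $Y\times\A^m$. Take $e_i=i+1$ and $\mu_p=1$. Theorem~\ref{thm:divisor} gives the required divisor for every $d\geq2r+\sum e_i$.
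\end{proof}

\begin{remark}\label{rem:ade}
Take $d\geq40$, a general arrangement of $r=\lfloor d/4\rfloor$ lines, and $e_i=\mu_p=2$. Then $C$ has $\binom r2>d$ components $C_p$. Each has genus $8$ and maps birationally onto a curve of bidegree $(4,4)$ in $\P^1\times\P^1$. By the Castelnuovo--Severi inequality, each has gonality $4$.

In the stable reduction of a smoothing of a reduced plane curve of degree $d$, at most $d$ components dominate components of the plane curve. A component lying over a point of multiplicity $m$ has gonality at most $m$, as one sees by rescaling a local projection of degree $m$ as in Lemma~\ref{lem:exact}. So the general member of this boundary divisor does not arise from any plane curve with only $ADE$ singularities.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996).

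\bibitem{ACG} E. Arbarello, M. Cornalba, and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. \textbf{167} (2018).

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

\bibitem{BJMS} S. Brodsky, M. Joswig, R. Morrison, and B. Sturmfels, \emph{Moduli of tropical plane curves}, arXiv:1409.4395.

\bibitem{Ca} D. Cartwright, \emph{Lifting matroid divisors on tropical curves}, arXiv:1502.03759.

\bibitem{Ch} D. Chen, \emph{Affine geometry of strata of differentials}, arXiv:1706.01142.

\bibitem{CM} C. Ciliberto and R. Miranda, \emph{Degenerations of planar linear systems}, J. Reine Angew. Math. \textbf{501} (1998).

\bibitem{CDJMS} D. Coles, N. Dutta, S. Jiang, R. Morrison, and A. Scharf, \emph{Tropically planar graphs}, arXiv:1908.04320.

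\bibitem{Co} M. Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. \textbf{443} (1993).

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem{De} A. Deopurkar, \emph{Covers of stacky curves and limits of plane quintics}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{DS} K. DeVleming and D. Stapleton, \emph{Smooth limits of plane curves of prime degree and Markov numbers}, arXiv:2208.10595.

\bibitem{Gr} E. Griffin, \emph{Families of quintic surfaces and curves}, Compositio Math. \textbf{55} (1985).

\bibitem{Hac} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004).

\bibitem{Ha99} B. Hassett, \emph{Stable log surfaces and limits of quartic plane curves}, Manuscripta Math. \textbf{100} (1999).

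\bibitem{Ha00} B. Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. \textbf{520} (2000).

\bibitem{KT} S. Keel and J. Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. \textbf{134} (2006).

\bibitem{La} L. Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem{Mi} T. Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. \textbf{41} (1971).

\bibitem{OV} M. van Opstall and R. Veliche, \emph{Maximally symmetric stable curves}, Michigan Math. J. \textbf{55} (2007).

\bibitem{OK} S. Orevkov and V. Kharlamov, \emph{Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases}, arXiv:math/0002213.

\bibitem{Ra} Z. Ran, \emph{Enumerative geometry of singular plane curves}, Invent. Math. \textbf{97} (1989).

\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

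\bibitem{Xi} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987).

\end{thebibliography}

\end{document}
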